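# Sparse prime graphs and the recognition of M, B and Co₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the prime graph of a finite group with n prime divisors has at least min{2n−6, 3n−18} edges, unless the group is the Monster or the Baby Monster, or has a composition factor J₄, Sz(q) or ²G₂(q). It follows that the Monster is the only finite group whose prime graph has at least 15 vertices, at most 23 edges and an isolated vertex. Similar numerical characterisations hold for B and J₄. We also recognise Co₁ from one isolated vertex, one further non-edge and a bound on the number of vertices.

## 1. Introduction

All groups are finite. The prime graph Γ(G) has as vertex set the set π(G) of primes dividing |G|. Distinct primes r, s are adjacent, written r ∼ s, if G has an element of order rs. Let n(G) and e(G) be the numbers of vertices and edges. By [ATLAS], the pair (n,e) is (15,23) for M, (11,14) for B and (10,8) for J₄.

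### Known results

- Building on work of Hagie, Lee and Popiel [LP1] proved that Γ(G) = Γ(S) implies G ≅ S for S ∈ {M, B, Co₁}. Zavarnitsine [Z] had proved this for J₄, which is the only group whose prime graph has six components.
- Lee and Popiel [LP2] later showed that exactly eight sporadic groups are determined by the isomorphism type of the prime graph. These include M and B, but not Co₁.
- Recognition by isomorphism type is also known for several exceptional groups of Lie type [CM, CMZ].
- The sporadic groups are determined by the vertex degrees if the group order is also given [MZD].

To my knowledge, [LP2] is the strongest previous result for M and B, and [LP1] for Co₁, that does not assume the group order. Both require the whole graph.

### New results

For M and B, a few counts suffice.

**Theorem A.** *Let G be a finite group.*

1. *Suppose n(G) ≥ 15 and e(G) ≤ 23. Then G ≅ M, or G has a composition factor ²G₂(q). Moreover, G ≅ M if any one of the following holds: Γ(G) has an isolated vertex; Γ(G) has at least four components; 5 divides |G|.*
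2. *Suppose n(G) ≥ 11 and e(G) ≤ 14. If Γ(G) has two isolated vertices, or if 3·5·17 divides |G|, then G ≅ B.*
3. *If n(G) ≥ 10 and e(G) ≤ 8, then G ≅ J₄.*

**Corollary.**

1. *Let S ∈ {M, B}. If π(G) ⊇ π(S) and G ≇ S, then e(G) > e(S).*
2. *The Monster is determined among all finite groups by each of the following invariants of its unlabelled prime graph: the degree sequence, the Laplacian spectrum, the chromatic polynomial.*

Part 2 holds because each invariant determines n, e, and either the number of isolated vertices or the number of components.

Theorem A follows from a bound that holds for all finite groups, with no connectivity assumption. Put

h(n) = min{2n−6, 3n−18}.

**Theorem B.** *If e(G) < h(n(G)), then one of the following holds.*

1. *G ≅ M or G ≅ B.*
2. *J₄ is a composition factor of G, and π(G) = π(J₄).*
3. *G has a composition factor S ≅ Sz(q) or ²G₂(q), and |π(G) ∖ π(S)| ≤ 1.*

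By [LP2], no unlabelled invariant recognises Co₁. However, very little labelled information is needed.

**Theorem C.** *A finite group G is isomorphic to Co₁ if and only if n(G) ≤ 7, the prime 23 is an isolated vertex of Γ(G), and 5 and 13 are non-adjacent vertices of Γ(G).*

Section 7 shows that the Suzuki and Ree exceptions occur, so some side condition is necessary in Theorem A(1) and A(2).

### Results used

We use the classification of finite simple groups, data from [ATLAS], and the recognition theorems of [LP1] and [Z] stated above. We also use the following.

**(F1)** (Higman, Lucido [L].) Among any three primes dividing the order of a soluble group, two are adjacent.

**(F2)** (Hall–Higman, Shult; see [A, §36].) Let p, r, s be distinct primes, where r is odd and not a Fermat prime. Let x have order r and act non-trivially on an s-group Q. Then x fixes a non-zero vector in every faithful 𝔽ₚQ⟨x⟩-module.

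**(F3)** (Tiep–Zalesski [TZ, Theorem 1.1].) Let S be a simple group Sz(q) or ²G₂(q), and let x ∈ S have prime order r ∤ q. In every non-trivial irreducible representation of S in characteristic coprime to q, the minimal polynomial of x has degree r. In particular, x has eigenvalue 1.

**(F4)** ([LP1, Proposition 2.1].) An element of order 23 in Co₁ fixes a non-zero vector in every faithful irreducible module of characteristic other than 23.

The prime graph of a section of G is a subgraph of Γ(G). We use this throughout.

## 2. Counting edges

For integers y and c we have (y−c)(y−c−1) ≥ 0, that is,

y(y−1)/2 ≥ cy − c(c+1)/2.

Let T_j(n) be the least number of edges in a disjoint union of j cliques with n vertices in total. The minimum occurs when the sizes are as equal as possible, and

T_j(n) ≥ cn − jc(c+1)/2.  (1)

By Turán's theorem, a graph on n vertices with no coclique of size j+1 has at least T_j(n) edges.

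Given a vertex set U, call a clique outside U *attached* if each of its vertices has a neighbour in U.

**Lemma 2.1.** *Let a graph have n vertices and e edges. Let Z ⊆ U be vertex sets such that every vertex of Z is adjacent to all other vertices of U. Suppose the vertices outside U are covered by a attached cliques and b further cliques. Let x be the number of edges inside U ∖ Z.*

1. *If |Z| ≥ 3, then e ≥ 3n − 6 − 3a − 6b.*
2. *If |Z| = 2, then e ≥ 2|U| − 3 and e ≥ 2n − 3 − a − 3b + x.*

*Proof.* The set U spans at least 3|U|−6 edges in the first case, and 2|U|−3+x in the second. Make the cliques disjoint. An attached clique of size y contributes at least y(y−1)/2 + y ≥ max{2y−1, 3y−3} further edges. Any clique of size y contributes at least max{2y−3, 3y−6}. ∎

## 3. Simple groups

Let ν(S) be the number of primes for which S has non-cyclic Sylow subgroups. For a non-abelian simple group, 2 is always such a prime. We write L⁺ = PSL and L⁻ = U = PSU.

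**Proposition 3.1.** *Let S be simple with n = n(S) ≥ 5. Suppose S is not L₂(q), Sz(q), ²G₂(q), J₁, J₄, B or M. Then one of the following holds:*

- **(a)** *ν(S) ≥ 2 and e(S) ≥ 3n−16;*
- **(b)** *ν(S) ≥ 3, e(S) ≥ h(n), and S is not U₃(q).*

*Proof.* Write e = e(S).

**Sporadic groups.** Those under consideration with n ≤ 6 have non-cyclic Sylow 3-subgroups. Those with n = 6 have elements of orders 6 and 15. So (a) holds for n ≤ 6. The remaining groups have ν ≥ 3 and satisfy (b):

| S | O'N | Th | Co₁ | Ly | Fi₂₃ | Fi₂₄′ |
|---|---|---|---|---|---|---|
| (n,e) | (7,4) | (7,6) | (7,10) | (8,7) | (8,9) | (9,10) |

**Alternating groups.** Here the degree m is at least 11. Each of 2, 3, 5 is adjacent to every other prime r ≤ m−5, and at most two primes lie in (m−5, m]. Thus e ≥ 3(n−2)−6, and (a) holds.

For groups of Lie type we use standard subgroups and maximal tori; see [LSS], [Ma] and [VV]. If T is a maximal torus of the simply connected group, and the centre of that group has order d, then π(|T|/d) is a clique of Γ(S).

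**The groups L₃^ε(q).** Let p be the characteristic and d = (3, q−ε). If q is odd, the Sylow p-subgroups are non-cyclic. If q is even, the Sylow subgroups for the primes dividing q−ε are non-cyclic. So ν ≥ 2.

The cliques π((q²−1)/d) and π((q²+εq+1)/d) cover all vertices except p and possibly 3. If only p is missed, then e ≥ T₂(n−1) ≥ 3n−15.

Otherwise 3 divides q−ε exactly once. Since S ≠ L₃(4), there is a prime s ≠ 3 dividing q−ε. The torus of order (q−ε)²/3 gives s ∼ 3, and the centraliser of a transvection gives s ∼ p. Hence e ≥ T₂(n−2)+2 ≥ 3n−16, and (a) holds.

**The groups ²F₄(q), q = 2^{2l+1} ≥ 8.** These contain L₂(q)×L₂(q), Sz(q)×Sz(q) and SU₃(q). In particular ν ≥ 3, and the graph has the following properties.

- X = π(q(q²−1)) and Y = π(q²+1) are cliques.
- Each vertex of Y is adjacent to 2 and to the primes dividing q−1.
- The other vertices lie in the clique π(q²−q+1), which contains 3, or in the two cliques given by the tori of order q²+q+1 ± √(2q)(q+1).

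For q = 8 we have n = 8 and a clique {2,5,7,13}, so e ≥ 6 = h(8). For q = 32 we have n = 10, cliques {2,3,11,31} and {2,5,31,41}, and edges 3 ∼ 331 and 13 ∼ 61. So e ≥ 13 > h(10).

Let q ≥ 128. Then |X| ≥ 4 by Zsigmondy's theorem. Also |Y| ≥ 3, by the following argument from [LP2]. Otherwise one of the coprime factors q ± 2^{l+1} + 1 of q²+1 is a power 5^j. Then 2^{l+1} divides 5^j−1, so 2^{l−1} divides j. This gives 5^j > 2q, which is impossible.

Consequently X ∪ Y spans at least (2|X|−2) + (2|Y|+3) edges. Adding one attached clique and two further cliques as in Lemma 2.1 gives e ≥ 2n+1−1−6 = 2n−6. So (b) holds.

**The remaining groups of Lie type.** Put Z = π(q(q²−1)). For i ≥ 3, let R_i be the set of primes modulo which q has order i. By Zsigmondy's theorem, R_i is non-empty unless (q,i) = (2,6).

In the table below, S has a section L₂(q)×H for each listed H. Let U be the union of the sets π(H). Every vertex of Z is then adjacent to all other vertices of U. The last column covers the vertices outside U by cliques coming from maximal tori. An integer in that column stands for its prime divisors outside U.

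| | S | H | cliques outside U |
|---|---|---|---|
| 1 | L_m^ε(q), m ≥ 4 | L_{m−2}^ε(q) | q^{m−1}−ε^{m−1}, q^m−ε^m |
| 2 | PSp_{2m}(q), m ≥ 2 | PSp_{2m−2}(q) | q^m−1, q^m+1 |
| 3 | Ω_{2m+1}(q), m ≥ 3, q odd | PΩ^+_{2m−2}(q), PΩ^−_{2m−2}(q) | q^m−1, q^m+1 |
| 4 | PΩ^ε_{2m}(q), m ≥ 4 | Ω_{2m−3}(q) | q^{m−1}−1, q^{m−1}+1, q^m−ε |
| 5 | G₂(q) | L₂(q) | R₃, R₆ |
| 6 | ³D₄(q) | L₂(q³) | R₁₂ |
| 7 | F₄(q) | PSp₆(q) | R₈, R₁₂ |
| 8 | E₆^ε(q) | L₆^ε(q) | R₈, R₁₂, and R₉ (ε = +) or R₁₈ (ε = −) |
| 9 | E₇(q) | PΩ₁₂^+(q), ³D₄(q) | R₇, R₉, R₁₄, R₁₈ |
| 10 | E₈(q) | E₇(q) | R₁₅, R₂₀, R₂₄, R₃₀ |

For even q, the section in row 4 is Sp₂(q)×Sp_{2m−4}(q) ≤ Sp_{2m−2}(q). In every row S has a section L₂(q)×L₂(q), so ν(S) ≥ |Z|.

*Case q ≥ 4.* Here |Z| ≥ 3. By Lemma 2.1(1), conclusion (b) holds if a+2b ≤ 4. This is immediate in rows 1–3 and 5–7. Below, δ = ±1.

- Row 4. There are tori T of order (q^{m−1}−δ)(q−εδ), and d divides 4. Either q−εδ has an odd prime divisor, or 8 divides |T|. So |T|/d has a prime divisor in Z, and the first two cliques are attached.
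- Row 8. The tori of orders (q⁴+1)(q²−1) and (q⁴−q²+1)(q²+εq+1) show that R₈ and R₁₂ are attached. This also holds for q = 3.
- Row 9. There are tori of orders q⁷−δ and (q−δ)(q⁶+δq³+1), and (q−δ)/d > 1. So all four cliques are attached. For R₁₄ and R₁₈ this also holds when q ≤ 3.

Row 10 is treated at the end, for all q.

*Case q ≤ 3.* Here Z = {2,3} and R₄ = {5}. Also |R_i| ≤ 1 for 3 ≤ i ≤ 10 and for i = 12, 14. Write r_i for a prime in R_i. We apply Lemma 2.1(2).

Consider row 1 with m ≤ 8, rows 2–3 with m ≤ 6, and rows 5–7. In these cases n ≤ 9 and |U| ≥ n−2, so e ≥ 2n−7 ≥ 3n−16. In row 4 with m = 4 we have n ≤ 6 and |U| ≥ n−3, so e ≥ 2n−9 ≥ 3n−16. Thus (a) holds in all these cases.

In the other cases S has a section L₂(q²)×L₂(q²). Its Sylow 5-subgroups are therefore non-cyclic, and ν ≥ 3. We check that e ≥ h(n).

- Row 1, m ≥ 9. The section L₄^ε(q)×L₅^ε(q) gives x ≥ 1. Let 2l be the even member of {m−1, m}. Since l ≥ 4, the number q^l−ε^l has a prime divisor outside Z. This prime lies in U, so the clique belonging to q^{2l}−1 is attached. Hence e ≥ 2n−3−1−3+1 = 2n−6.
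- Rows 2–3, m ≥ 7. The section PSp₄(q)×PSp_{2m−4}(q), respectively Ω₄^−(q)×Ω_{2m−3}(q), joins r₄ to r₃, r₅ and r₈. So x ≥ 3 and e ≥ 2n−6.
- Row 4, m = 5, 6. Here n ≤ 9 and |U| ≥ n−3, so e ≥ 2n−9 ≥ 3n−18.
- Row 4, m = 7. Here n ≤ 10 and |U| = n−2, so e ≥ 2n−7 ≥ 3n−18.
- Row 4, m ≥ 8. For any q, the subgroups Ω₄^−×Ω₁₀^±, Ω₁₂^− and Ω₆^+×Ω₈^− of Ω_{2m}^ε(q) give the six edges

  r₄ ∼ r₃, r₅, r₈, r₁₀, r₁₂ and r₃ ∼ r₈.  (2)

  So x ≥ 6 and e ≥ 2n−3−9+6 = 2n−6.
- Row 8. For q = 2 we have n = 8 and |U| = 5, so e ≥ 7. For q = 3 we have n ≤ 10 and two attached cliques, so e ≥ 2n−8 ≥ 3n−18.
- Row 9. The section L₈(q) gives r₃ ∼ r₄, r₃ ∼ r₅ and r₄ ∼ r₈. Discard the two vertices r₇ and r₉. The remaining two cliques are attached, so e ≥ 2(n−2)−3−2+3 = 2n−6.

*Row 10, any q.* Apply Lemma 2.1(2) with {2,3} in place of Z. The section PΩ₁₆^+(q) gives the six edges (2). The section L₃(q)×E₆(q) joins r₃ to r₅, r₉ and r₁₂. So x ≥ 9 and e ≥ 2n−3−12+9 = 2n−6. ∎

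## 4. From simple groups to arbitrary groups

Fix a chief series of G. In this section, "factor" means a factor of this series. The first lemma follows ideas of Vasil'ev [V], but needs no hypothesis on the vertex 2.

**Lemma 4.1.**

1. *Three distinct primes that divide, respectively, the orders of three distinct factors do not form a coclique.*
2. *If two distinct factors T, T′ are non-abelian simple, then every prime in π(T) is equal or adjacent to every prime in π(T′).*
3. *If ρ is a coclique with |ρ| ≥ 3, there is a non-abelian simple factor S such that at most one prime in ρ divides |G|/|S|.*

*Proof.* (1) Take normal subgroups G₁ ≤ G₂ such that the three primes p, r, s divide |G₁|, |G₂/G₁| and |G/G₂| respectively. Let P ∈ Syl_p(G₁), N = N_G(P) and R ∈ Syl_r(N∩G₂). By two applications of the Frattini argument, R ≠ 1 and N_N(R) contains an element y of order s. Apply (F1) to the soluble group PR⟨y⟩.

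(2) Let T = L/K be the lower factor, and put C = C_G(L/K). The group G/LC embeds in Out(T), so it is soluble. Hence T′ is a composition factor of LC/L ≅ C/K. Since LC/K = T × C/K, the claim follows.

(3) By (1), some factor S has order divisible by two primes of ρ. This factor is non-abelian. It is simple, because a proper direct power has a complete prime graph. By (2), every other factor involves at most one prime of ρ.

Suppose two primes of ρ divide |G|/|S|. They then occur in two distinct factors other than S. A third prime of ρ must occur in a third factor, contradicting (1). ∎

Now let S = L/K be a non-abelian simple factor, and put C = C_G(L/K). Call the primes in π(G) ∖ π(S) *outside primes*. Each of them divides |C/K|, |G/LC| or |K|. For an outside prime p, let D(p) be the set of primes in π(S) that are adjacent to p in Γ(G).

**Lemma 4.2.** *Let p be an outside prime.*

1. *If p divides |C/K|, then D(p) = π(S).*
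2. *If p divides |G/LC|, then S is of Lie type over a field of order q = q₀^p. The set D(p) contains all prime divisors of the order of the group of the same type over the field of order q₀. Thus |D(p)| ≥ 2, and |D(p)| ≥ 3 unless S is L₂(q), U₃(q) or Sz(q).*
3. *If p divides |K|, then D(p) contains every odd prime for which S has non-cyclic Sylow subgroups. It also contains 2, unless S is L₂(q) or A₇.*
4. *If p divides |K|, then |D(p)| ≥ 3 for S = J₁, and |D(p)| ≥ 8 for S = J₄. For S = Sz(q) with q ≥ 32, or S = ²G₂(q) with q ≥ 27, we have D(p) ⊇ π(S) ∖ {5}.*

*Proof.* Part (1) is clear.

(2) An automorphism of S of prime order not dividing |S| is conjugate to a field automorphism [GLS, Theorem 7.1.2]. It centralises the corresponding subfield subgroup. The only groups of Lie type with just two prime divisors are L₂(2), L₂(3), U₃(2) and Sz(2).

For (3) and (4), let P ∈ Syl_p(K), so that L = K·N_L(P). Let r ∈ π(S) ∖ D(p). A Sylow r-subgroup of N_L(P) acts fixed-point-freely on P, so it is cyclic or generalised quaternion. It maps onto a Sylow r-subgroup of S.

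(3) For odd r, the Sylow r-subgroups of S are therefore cyclic. For r = 2 they are cyclic, generalised quaternion or dihedral. The theorems of Burnside, Brauer–Suzuki and Gorenstein–Walter then give S ≅ L₂(q) or A₇.

(4) All the listed groups have trivial Schur multiplier. Suppose that r is odd and not a Fermat prime. We claim that S has a non-trivial irreducible representation in characteristic p in which an element of order r has no eigenvalue 1.

Choose X ≤ N_L(P) minimal subject to KX = L. Then F = X∩K lies in the Frattini subgroup of X. Hence F is nilpotent, π(X) = π(S), and every proper normal subgroup of X lies in F. In particular, X is perfect.

The Sylow r-subgroups of X are cyclic. So O_r(F) is a cyclic normal subgroup of the perfect group X, and hence central. By transfer, an abelian Sylow subgroup meets Z(X)∩X′ trivially. Thus O_r(F) = 1. An element y ∈ X of order r therefore lies outside F, and its normal closure is X.

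Let V be a minimal non-trivial X-invariant subgroup of Z(P). Then C_V(y) = 1, so C_X(V) ≤ F. By (F2), y centralises every Sylow subgroup of F/C_X(V). Hence so does its normal closure X. Thus X/C_X(V) is a perfect central extension of S, and so is isomorphic to S. This proves the claim.

For Suzuki and Ree groups with r ∤ q, the claim contradicts (F3). It remains to consider 2 and the Fermat primes. Every Fermat prime dividing |Sz(2^f)| divides 2^{4f}−1. As f is odd, it divides 15, so it equals 5. Similarly, a Fermat prime other than 3 dividing |²G₂(3^f)| would divide 3^{6f}−1, and hence 8, which is impossible. The prime 2, and the prime 3 for Ree groups, lie in D(p) by (3).

For J₁ take r ∈ {7, 11}, and for J₄ take r ∈ {23, 29, 31, 37, 43}. Elements of order r have centralisers of order r. As p ∤ |S|, the claim gives a non-trivial ordinary irreducible character χ with

χ(1) = −(χ(y) + χ(y²) + ⋯ + χ(y^{r−1})) ≤ (r−1)√r.

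This contradicts the minimal degrees, which are 56 for J₁ and 1333 for J₄. Finally, (3) adds the prime 2 to D(p) for J₁, and the primes 2, 3, 11 for J₄. ∎

**Lemma 4.3.** *Let Σ be the sum of max{3, |D(p)|} over all outside primes p.*

1. *If |D(p)| ≥ 2 for every outside prime, then e(G) ≥ e(S) + Σ − 2.*
2. *If |D(p)| ≥ 1 for every outside prime, then e(G) ≥ e(S) + Σ − 6.*

*Proof.* Let σ be the set of outside primes with |D(p)| ≤ 2. Suppose σ contains a coclique of size 3. By Lemma 4.1(3), some prime of σ divides the order of a non-abelian simple factor other than S. By Lemma 4.1(2), that prime is adjacent to all of π(S). This is a contradiction, as |π(S)| ≥ 3.

So σ spans at least T₂(|σ|) ≥ max{|σ|−2, 2|σ|−6} edges. Add the edges of Γ(S) and the |D(p)| edges from each outside prime p to π(S). ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem B

Write n = n(G) and e = e(G), and suppose e < h(n). Since T₃(n) ≥ 3n−18, the graph has a coclique ρ of size 4. Choose S = L/K by Lemma 4.1(3). Put k = n(S), and let t = n−k be the number of outside primes. Note that h(n) ≤ h(k)+3t.

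**Step 1: S is not L₂(q).** Suppose it is. Let ℓ be the characteristic and d = (2, q−1). The graph Γ(S) is covered by the three cliques {ℓ}, π((q−1)/d) and π((q+1)/d). Hence ρ consists of one prime from each clique and one outside prime p. Let r ∈ ρ be the prime dividing (q−1)/d. Since p divides |G|/|S|, neither ℓ nor r divides |K|.

As p is not adjacent to ℓ, Lemma 4.2(1),(2) show that p divides |K|. Let P ∈ Syl_p(K). A Borel subgroup of S has a subgroup of order qr. By the Frattini argument and the Schur–Zassenhaus theorem, this lifts isomorphically to a subgroup H of N_L(P). The soluble group PH contradicts (F1).

**Step 2: k ≥ 5.** By Lemma 4.2, every D(p) is non-empty. (For A₇, use the prime 3.) If k ≤ 4, then Lemma 4.3(2) gives e ≥ 3t−6 ≥ 3n−18, a contradiction.

**Step 3: S is J₄, B, M, Sz(q) or ²G₂(q).** Otherwise S = J₁ or Proposition 3.1 applies.

In case (a) of the proposition, every |D(p)| is at least 2. Lemma 4.3(1) gives e ≥ (3k−16)+3t−2 = 3n−18.

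In case (b), every |D(p)| is at least 3, so e ≥ h(k)+3t ≥ h(n). The same holds for J₁, where h(k) = 0. Each case is a contradiction.

**Step 4: S = J₄, B or M.** Here h(k)−e(S) equals 4, 1, 1 respectively. By Lemma 4.2, |D(p)| is at least 8, 4, 4 respectively. For B and M we use that the Sylow 2-, 3-, 5- and 7-subgroups are non-cyclic. So t ≥ 1 would give e ≥ h(k)+3t ≥ h(n). Hence t = 0.

For J₄ this is conclusion 2. For B and M we have e ≤ h(k)−1 = e(S), so Γ(G) = Γ(S). By [LP1], G ≅ S.

**Step 5: Suzuki and Ree groups.** Let S = Sz(q). Then q ≥ 32 by Step 2. The graph Γ(S) consists of the isolated vertex 2 and the three cliques π(q−1) and π(q ± √(2q) + 1). Thus

e(S) ≥ T₃(k−1) ≥ max{2k−11, 3k−21}.  (3)

Let S = ²G₂(q). Then Γ(S) consists of the edge {2,3} and the four cliques π(q ± 1) and π(q ± √(3q) + 1); see [Z]. The first two cliques share the vertex 2, and otherwise the cliques are disjoint. Their sizes sum to k, so

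e(S) ≥ 1 + T₄(k) ≥ max{2k−11, 3k−23}.  (4)

Suppose that some outside prime p divides |K| or |C/K|. Then |D(p)| ≥ k−1, and Lemma 4.3(1) gives

e ≥ (2k−11) + (k−1) + 3(t−1) − 2 = 3n−17,

a contradiction. So every outside prime is as in Lemma 4.2(2).

Suppose t ≥ 2. The outside primes are mutually adjacent, since Out(S) is cyclic. Also q₀ ≥ 8 in the Suzuki case and q₀ ≥ 27 in the Ree case. So every |D(p)| is at least 4 in the first case and at least 6 in the second. This gives e ≥ 3k−21+4t+1, respectively e ≥ 3k−23+6t. Both bounds are at least 3n−18, a contradiction. Hence t ≤ 1, which is conclusion 3. ∎

### Proof of Theorem A

In all three parts e < h(n), so Theorem B applies. In its third case we keep the notation of Step 5. If t = 1, the outside prime is adjacent to 2 and 5 in the Suzuki case, and to 2, 3 and 7 in the Ree case. By (3) and (4),

e ≥ min{T₃(n−1), T₃(n−2)+2} in the Suzuki case,  (5)

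e ≥ min{T₄(n)+1, T₄(n−1)+4} in the Ree case.  (6)

**(1)** Let n ≥ 15, e ≤ 23 and G ≇ M. Then the third case of Theorem B holds. The bound (5) is at least min{26, 24}, so S = ²G₂(q). In particular, Γ(G) has at most three components.

If Γ(G) has an isolated vertex, then one of the cliques π(q ± √(3q) + 1) is a singleton. So e ≥ 1+T₃(k−1)+3t ≥ 26, a contradiction.

Suppose 5 divides |G|. As 5 ∤ |S|, it is the outside prime, and q = q₀⁵. Since k ≥ 14 and n(²G₂(3⁵)) = 7, we have q₀ ≥ 27. So e ≥ 1+T₄(14)+6 = 25, a contradiction.

**(2)** Let n ≥ 11, e ≤ 14 and G ≇ B. Again the third case holds. The order of a Suzuki group is prime to 3·17, and that of a Ree group is prime to 5·17. As t ≤ 1, the product 3·5·17 does not divide |G|.

Suppose Γ(G) has two isolated vertices.

- In the Suzuki case with t = 0, one of the three cliques is a singleton. So e ≥ T₂(9) = 16.
- In the Suzuki case with t = 1, the vertex 2 is not isolated. Two of the cliques are singletons and the third has at least 7 vertices. So e ≥ 21.
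- In the Ree case, both cliques π(q ± √(3q) + 1) are singletons. So e ≥ 1+T₂(k−2)+3t ≥ 16.

Each case contradicts e ≤ 14.

**(3)** For n ≥ 10, both (5) and (6) are at least 9. So the second case of Theorem B holds. Then e ≤ 8 forces Γ(G) = Γ(J₄), and G ≅ J₄ by [Z]. ∎

## 6. Proof of Theorem C

The group Co₁ has the stated properties [ATLAS]. Conversely, suppose G has them. Then Γ(G) is disconnected.

We use the Gruenberg–Kegel theorem [W], in the form [LP2, Theorem 2.1]. One alternative is that G is Frobenius or 2-Frobenius. In that case Γ(G) has two components, each complete except possibly for the edge {3,5}. This would force 5 ∼ 13.

So the other alternative holds. With F the Fitting subgroup, Ḡ = G/F is almost simple with socle S, and the primes dividing |F||Ḡ/S| lie in the component of 2. In particular, 23 divides |S| and does not divide |F||Ḡ/S|.

For ℓ ∈ π(F), choose a minimal normal ℓ-subgroup V of G inside Z(F). It is an irreducible Ḡ-module on which elements of order 23 act fixed-point-freely. So S acts faithfully on V. We use the following observation.

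(∗) *If ℓ ∈ π(F) and S contains a Frobenius group p:r, where p, r, ℓ are distinct primes, then r ∼ ℓ.*

Indeed, over a splitting field the complement permutes freely the eigenspaces belonging to non-trivial characters of the kernel. It therefore has a non-zero fixed vector.

The group S is not alternating, since n(A₂₃) = 9.

**Suppose S is of Lie type over 𝔽_q.** If 23 ∤ q(q²−1), then q has order 11 or 22 modulo 23. By the order formulae, S is linear or unitary of dimension at least 11, or symplectic or orthogonal of dimension at least 22. Then π(S) contains 2, 3, a prime from each of R₃, R₄, R₅, R₈, R₁₀, and a prime from R₇ ∪ R₁₄. This contradicts n(G) ≤ 7. So 23 divides q(q²−1).

If q = 2^f, then 11 divides f. So 23·89 divides q−1, and 23 ∼ 89. Hence q is odd.

If S ≠ L₂(q), then S has a section L₂(q)×L₂(q), or 2×L₂(q) for Ree groups, or SL₂(q) for L₃^ε(q). Each gives 23 ∼ 2. So S = L₂(q). As 23 is isolated, either q = 23^f, or q = 2·23^a+δ with a ≥ 1 and δ = ±1.

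*Case q = 23^f.* Field automorphisms centralise an element of order 23, so Ḡ/S is a 2-group. If f = 1, both 5 and 13 divide the order of the nilpotent group F, so 5 ∼ 13.

If f > 1, the non-cyclic Sylow 23-subgroup cannot act fixed-point-freely, so F = 1. Then 65 divides q²−1, which forces 6 | f. But then π(S) contains 2, 3, 5, 7, 11, 13, 23 and 53, a contradiction.

*Case q = p^f = 2·23^a+δ.* Suppose first that f > 1.

- If δ = 1, then f is odd, and a Zsigmondy prime for p^f−1 must be 23. So f = 11 and p−1 = 2. But 3¹¹−1 = 2·23·3851.
- If δ = −1, a Zsigmondy prime for p^{2f}−1 must be 23. So f = 11 and p+1 divides 2, which is impossible.

Thus q = p ≥ 47 and π(Ḡ) = π(S). The set π(S) ∖ {p, 23} is a clique, so some ℓ ∈ {5, 13} divides |F|.

If δ = 1, then (∗) applied to p:23 gives 23 ∼ ℓ. If δ = −1, let r be the other member of {5, 13}. It does not divide |F|, since F is nilpotent. So r divides (p−1)/2, and (∗) applied to p:r gives 5 ∼ 13. Both are contradictions.

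**Hence S is sporadic.** As 23 ∈ π(S) and n(S) ≤ 7, it is one of M₂₃, M₂₄, Co₃, Co₂ and Co₁. In each case Ḡ = S. The first four groups have order prime to 13 and contain 11:5. For them, 13 divides |F|, and (∗) gives 5 ∼ 13. Therefore S = Co₁, and F = 1 by (F4). ∎

## 7. Examples

**A side condition is needed in Theorem A(1).** For q = 3²⁵ we have

- q−1 = 2·11²·8951·391151,
- q+1 = 2²·61·151·22996651,
- q−3¹³+1 = 271·26251·119101,
- q+3¹³+1 = 7·31·2551·1530601.

So Γ(²G₂(3²⁵)) has 15 vertices and 1+6+6+3+6 = 22 edges.

**A side condition is needed in Theorem A(2).** The three cyclic tori of Sz(2²¹) have orders 7²·127·337, 5·29·14449 and 13·113·1429. A field automorphism of order 3 has fixed subgroup Sz(2⁷), whose order has five prime divisors. So Sz(2²¹):3 has (n,e) = (11,14), exactly as B does.

One isolated vertex is also not enough. The tori of Sz(2³³) have orders 7·23·89·599479, 13·2113·312709 and 5·397·4327489. This group has (n,e) = (11,12), and the vertex 2 is isolated.

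Which groups occur in Theorem B(3) depends on factorisations of this kind, and I do not determine them all.

**Each hypothesis of Theorem C is needed.**

- The group Fi₂₃ shows that 7 cannot be replaced by 8.
- The group 2×Co₁ shows that the isolation of 23 cannot be dropped.
- The non-edge cannot be dropped. Let M₂₃ act on its deleted permutation module over 𝔽₁₃. Then 13²²:M₂₃ has the same prime divisors as Co₁, and 23 is isolated.
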